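\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\ga{\gamma}
\def\si{\sigma}
\def\Si{\Sigma}
\def\eps{\epsilon}
\def\tits{\partial_{T}}
\def\geo{\partial_{\infty}}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Ideal symmetric sets and concavity]{A short proof of the rigidity of ideal symmetric sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stadler's theorem that a cocompact Hadamard space with a
non-trivial closed symmetric set at infinity is a symmetric space, a Euclidean building
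or a product. The argument rests on a family of concave functions attached to a
round sphere at infinity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Throughout, a {\em Hadamard space} is a CAT(0) space $X$ which is locally compact and
geodesically complete. We call $A\subset\geo X$ {\em symmetric} if it contains the second
end of a geodesic line as soon as it contains the first, and {\em non-trivial} if
$\emptyset\neq A\neq\geo X$. In a Hadamard manifold, a non-trivial closed symmetric set
restricts the holonomy, by work of Eberlein \cite{Eb}, and Berger's classification then
gives rigidity. Stadler found the metric counterpart.

\begin{introthm}[{\cite[Theorem~A]{St}}]\label{thm_A}
If the ideal boundary of a cocompact Hadamard space $X$ has a non-trivial closed symmetric
subset, then $X$ is a Riemannian symmetric space, a Euclidean building or a non-trivial
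metric product.
\end{introthm}

This theorem underlies the rank rigidity results of \cite{St} and Lenze's theorem on
affine maps \cite{Lenze}. We give a new proof in which the isometry group enters only once:
by \cite[Theorem~C]{Kleiner}, the Tits boundary of a cocompact Hadamard space has finite
dimension and contains a round sphere of that dimension. So Theorem~\ref{thm_A} is a special
case of the following statement, which is the one we prove.

\begin{introthm}\label{thm_B}
Let $X$ be a Hadamard space whose Tits boundary has finite dimension $n$ and contains a round
$n$-sphere. If $\geo X$ has a non-trivial closed symmetric subset, then $X$ is a Riemannian
symmetric space, a Euclidean building or a non-trivial metric product.
\end{introthm}

\subsection{On the proof of Theorem~\ref{thm_A}}
The model for these results is Lytchak's rigidity theorem for symmetric subsets of
geodesically complete CAT(1) spaces \cite[Main Theorem]{Ly}; see \cite{Ricks} for an
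extension. Tits boundaries need not be geodesically complete, and the proof in \cite{St}
bridges this gap as follows. The minimal closed symmetric sets are the fibers of a submetry,
analyzed in \cite{StII}. Repeated passage to limit flats under the group produces
reflections preserving this submetry. A case analysis of the reflections, supported by the
structure theory of submetries and orbifolds, shows that $X$ splits or that Lytchak's theorem
applies.

We keep the minimal closed symmetric sets, here called {\em leaves}, and a
top-dimensional round sphere $S$. The rest is replaced by convexity. For each ideal point $q$,
the cosine of the distance to $q$ extends from $S$ to a concave function $\varphi_q$ on the
Euclidean space spanned by $S$. These functions are linear along shortest segments between
leaves. We look at {\em vertices}, the points of $S$ at which linearity fails in every direction
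normal to the leaf, and argue in three steps.
\begin{enumerate}
\item The leaf through a vertex contains the whole subsphere of $S$ orthogonal to its normal space.
\item If this subsphere has positive dimension for some vertex, then concavity forces $X$ to split.
\item Otherwise there are only finitely many vertices. Unless $X$ splits, all $\varphi_q$ are then
linear on the cells of one finite covering of $S$, and the Tits boundary is a building.
\end{enumerate}
Reflections, limit flats, boundary dynamics, the structure theory of submetries and Lytchak's
rigidity theorem are not used. Section~\ref{sec_pre} lists everything we quote. As in \cite{St},
the last step is Leeb's theorem.

The three steps above are the new part. The preparations for them are known in substance, and
we include direct proofs. The leaves, their equidistance, their restriction to $S$ and the extension
of shortest segments to circles come from \cite{StII}, which builds on \cite{Ly}. Our taut and
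linear segments are relatives of the incompressible pairs of \cite{GS} and the close pairs of
\cite{Ly,BL}. Lemma~\ref{lem_split} is a variant of \cite[Theorem~2.9]{BMS}, and the idea of
splitting along non-branching segments of a join is that of \cite[Proposition~5.1]{St}.
Proposition~\ref{prop_normal} combines the positive reach of fibers \cite[Theorem~1.1]{KaLy} with
the transnormality established in \cite[Section~4]{StII}. The last step of its proof is a form of
equifocality.

\subsection{Organization}
Section~\ref{sec_pre} fixes notation and states the quoted results. Section~\ref{sec_leaves} introduces
the leaves and the functions $\varphi_q$, and Section~\ref{sec_normal} treats normal spaces.
Steps (1) and (2) occupy Section~\ref{sec_vert}. Step (3) is carried out in Section~\ref{sec_main}.

\section{Preliminaries}\label{sec_pre}

Our general references are \cite{BH,KL}.

\subsection{CAT(1) spaces}
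We write $|p,q|$ for distances. In a CAT(1) space, points at distance less than $\pi$ are joined by a
unique segment $pq$, and local geodesics of length at most $\pi$ are geodesics. Points at distance at least
$\pi$ are {\em antipodes}. A {\em round sphere} is an isometric copy of a Euclidean unit sphere, and a {\em circle} is an
isometric embedding of $\R/2\pi\mathbb Z$. Dimension is understood in the sense of \cite{Kleiner}.

\begin{lem}[Lune Lemma, {\cite[Lemma~2.5]{BB}}]\label{lem_lune}
In a CAT(1) space of diameter $\pi$, the union of a family of geodesics joining two given antipodes is isometric to the spherical
suspension of the set of their initial directions. In particular, two such geodesics which leave one
endpoint in antipodal directions form a circle.
\end{lem}

\begin{lem}[{\cite[Lemma~2.1]{BL}}]\label{lem_top}
Let $S$ be a round $n$-sphere in a CAT(1) space of dimension $n$. Then every point has an antipode in $S$.
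Every geodesic ending in $S$ can be prolonged, as a local geodesic, along a great circle of $S$.
\end{lem}

The second assertion is the first one applied to the space of directions at the endpoint.

\subsection{CAT(0) spaces}
Let $X$ be a Hadamard space. We denote by $Z$ the set $\geo X$ with the angular metric
$|\xi,\eta|=\sup_{x\in X}\angle_x(\xi,\eta)$, which is the Tits metric truncated at $\pi$. It is a CAT(1) space, and it equals
$\tits X$ if any two of its points are joined by a geodesic. For subsets of $Z$ and functions on $Z$, the words
{\em closed} and {\em continuous} refer to the compact cone topology. We need the following facts; see
\cite[Chapter~II.9]{BH} for (F1) and (F2), and \cite[Corollary~5.9]{LN} for (F3).
\begin{enumerate}
\item[(F1)] The angular metric is lower semicontinuous. The map $\log_x:Z\to\Si_xX$ to the space of directions at $x$
is continuous, $1$-Lipschitz and surjective.
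\item[(F2)] Let $\rho$ be a ray to $q\in Z$, and let $\xi\in Z$. As $s\to\infty$, the angle $\angle_{\rho(s)}(q,\xi)$ increases to $|q,\xi|$,
and $\angle_{\rho(s)}(\rho(0),\xi)$ tends to $\pi-|q,\xi|$.
\item[(F3)] $\Si_xX$ is a geodesically complete CAT(1) space. Hence, for $v,w\in\Si_xX$, there is an antipode $\hat w$ of $w$ with
$\angle_x(v,\hat w)=\pi-\angle_x(v,w)$.
\end{enumerate}

\subsection{Products and buildings}
We say that $X$ {\em splits} if it is a non-trivial metric product.

\begin{thm}[{\cite[Proposition~2.3.7]{KL}}]\label{thm_join}
If the Tits boundary of a Hadamard space $X$ is a spherical join of two non-empty spaces, then $X$ splits.
\end{thm}

The next criterion is stated in the form used in the proof of \cite[Theorem~1.1]{BL}.

\begin{thm}[{\cite[Proposition~4.5]{Ly}}]\label{thm_building}
A finite-dimensional geodesically complete CAT(1) space in which the antipodes of each point form a discrete set is a
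spherical building.
\end{thm}

\begin{thm}[{\cite[Main Theorem]{Leeb}}]\label{thm_leeb}
A Hadamard space whose Tits boundary is a connected thick irreducible spherical building is a Riemannian symmetric
space or a Euclidean building.
\end{thm}

A spherical building of positive dimension is connected. If it is not a join, then it carries a thick irreducible
structure \cite[Sections~3.3 and~3.7]{KL}.

\section{Leaves and linear segments}\label{sec_leaves}

From now on $X$ satisfies the hypotheses of Theorem~\ref{thm_B}.

\subsection{Symmetric subsets}

\begin{lem}\label{lem_dist}
Let $A\subset Z$ be non-empty, closed and symmetric, and put $f=|\cdot,A|$. For all $x\in X$, $\xi\in Z$ and $a\in A$,
\[f(\xi)=\angle_x(\xi,A)\qquad\text{and}\qquad|\xi,a|\leq\pi-f(\xi).\]
The function $f$ is continuous and takes equal values at antipodes. In particular, its level sets are closed and symmetric.
\end{lem}

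\begin{proof}
Rays leaving $x$ in antipodal directions form a line, so $\log_xA$ contains all antipodes of its points. By (F3),
\begin{equation}\label{eq_link}
\angle_x(v,a)\leq\pi-\angle_x(v,A)\qquad\text{for } v\in\Si_xX,\ a\in A.
\end{equation}
If $\hat v$ is an antipode of $v$, this gives $\angle_x(\hat v,A)\geq\angle_x(v,A)$, and equality follows by symmetry.
Let $\ell$ be a line through $x$, running from $\hat\xi$ to $\xi$. Then
$\angle_{\ell(t)}(\xi,A)=\angle_{\ell(t)}(\hat\xi,A)$. By (F2) the left side is non-decreasing in $t$ and the right side is
non-increasing, so both are constant. The constant is $f(\xi)$, because the continuous functions
$\angle_{\ell(t)}(\xi,\cdot)$ increase to $|\xi,\cdot|$ on the compact set $A$.

This proves the first formula and the continuity of $f$. The inequality now follows from \eqref{eq_link}. If $\xi,\xi'$ are antipodes and
$a\in A$ is nearest to $\xi$, then $\pi\leq|\xi,a|+|a,\xi'|\leq f(\xi)+\pi-f(\xi')$. By symmetry, $f(\xi)=f(\xi')$.
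\end{proof}

The {\em leaf} $L(\xi)$ is the smallest closed symmetric set containing $\xi$. By the lemma, the distance to any non-empty closed
symmetric set is constant on each leaf. Hence the leaves partition $Z$, antipodes lie in the same leaf, and any two leaves are
equidistant: $|\xi,L(\eta)|=|L(\xi),L(\eta)|$. By hypothesis there is more than one leaf. Their distances are at most $\frac\pi2$,
so $n=\dim Z\geq1$.

\subsection{Linear segments}

\begin{dfn}
A geodesic segment $\ga$ in $Z$ of length less than $\pi$ is
\begin{itemize}
\item {\em normal} to a closed symmetric set $A$, if it runs from a point of $A$ to a point $\xi$ and has length $|\xi,A|$;
\item {\em taut}, if $\log_x$ is isometric on $\ga$ for every $x\in X$;
\item {\em linear}, if for every $q\in Z$ the function $\cos|q,\ga(t)|$ is a linear combination of $\cos t$ and $\sin t$.
\end{itemize}
\end{dfn}

Since $|\cdot,A|$ is $1$-Lipschitz and constant on leaves, a subsegment of a normal segment is normal to the leaves of its endpoints.

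\begin{lem}\label{lem_linear}
Normal segments are taut, and taut segments are linear.
\end{lem}

\begin{proof}
If $a\xi$ is normal to $A$, then $\angle_x(\xi,a)\geq\angle_x(\xi,A)=|\xi,a|$ for all $x$, so $a\xi$ is taut.

Let $\ga$ be taut. We regard functions of the parameter $t$ as positively homogeneous functions on the flat sector over $\ga$. For any $x\in X$ and
$w\in\Si_xX$, the function $\cos\angle_x(w,\ga(t))$ is concave on this sector. Indeed, the sector embeds isometrically
in the Euclidean cone over $\Si_xX$, a CAT(0) space, where our function is the negative of the Busemann function of $w$.
Now let $x$ run to infinity along a ray to $q$, and take for $w$ first the forward and then the backward direction. By (F2), both
$\cos|q,\ga(t)|$ and its negative are limits of concave functions. So $\cos|q,\ga(t)|$ is linear.
\end{proof}

\begin{lem}\label{lem_circle}\leavevmode
\begin{enumerate}
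\item If $\xi\eta$ is linear and $\hat\xi$ is an antipode of $\xi$, then $|\eta,\hat\xi|=\pi-|\xi,\eta|$. Thus $\xi\eta$ extends to a geodesic from
$\xi$ to $\hat\xi$.
\item Let $I$ be a taut segment. Every antipode of an interior point of $I$ lies on a circle containing $I$. For every $x\in X$, there is
a circle containing $I$ on which $\log_x$ is isometric.
\item If a geodesic $\ga$ agrees with a circle $c$ on a non-trivial interval, then $\ga(t)$ is an antipode of $c(t+\pi)$ for all $t$. In particular,
$\ga(t)$ and $c(t)$ lie in the same leaf.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Along $\xi\eta$, the cosine of the distance to $\hat\xi$ has the form $-\cos t+\kappa\sin t$. It lies between $-1$ and $-\cos t$, so $\kappa=0$.

(2) Let $m$ be an interior point of $I$ and $\hat m$ an antipode of $m$. By (1), both parts of $I$ extend to geodesics from $m$ to $\hat m$, and these form a
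circle by Lemma~\ref{lem_lune}. If $m,\hat m$ are the ends of a line through $x$, then $\log_x$ is isometric on these two geodesics and on $I$. So it maps the circle
isometrically, by Lemma~\ref{lem_lune} in $\Si_xX$.

(3) Say $t$ lies to the right of the common interval. Following $c$ from $c(t-\pi)$ to that interval, and then $\ga$ up to $\ga(t)$, gives a local
geodesic of length $\pi$.
\end{proof}

\subsection{Concave functions on a sphere}
Let $S\subset Z$ be any round $n$-sphere. We view it as the unit sphere of a Euclidean space $V$ with norm $\|\cdot\|$. For $q\in Z$ and $y\in V$ put
\[E_q=\{e\in S:\ -e\text{ is an antipode of }q\},\qquad\varphi_q(y)=\min_{e\in E_q}\<e,y\>.\]
The set $E_q$ is compact, non-empty by Lemma~\ref{lem_top}, and contained in $L(q)$. The function $\varphi_q$ is concave, positively homogeneous
and $1$-Lipschitz.

\begin{lem}\label{lem_phi}
For $y\in S$ we have $|q,y|=\max_{e\in E_q}|e,y|$, that is, $\cos|q,y|=\varphi_q(y)$.
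\end{lem}

\begin{proof}
For $e\in E_q$ we have $|q,y|\geq\pi-|y,-e|=|e,y|$. If $0<|q,y|<\pi$, then equality holds when $-e$ is obtained by prolonging $qy$ inside $S$ to
length $\pi$. In the remaining cases take $e=\pm y$.
\end{proof}

We will use three consequences without further comment. If $E_q=\{e\}$, then $q=e$. A segment in $S$ is linear if and only if all $\varphi_q$ are linear on the
sector which it spans. Finally, for a non-empty closed symmetric set $A$ and $y\in S$, we have $|y,A|=|y,A\cap S|$, since a nearest point $a\in A$ can be
replaced by any point of $E_a$.

\begin{lem}\label{lem_split}
If a closed symmetric set $A$ meets $S$ in a round subsphere $\si$ with $\emptyset\neq\si\neq S$, then $X$ splits.
\end{lem}

\begin{proof}
The set $B=\{|\cdot,A|=\frac\pi2\}$ is closed and symmetric, and it meets $S$ in the orthogonal subsphere $\si^\perp$. So $|\cdot,A|+|\cdot,B|=\frac\pi2$ holds on $S$.
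It then holds on $Z$, because every point has an antipode in $S$. By Lemma~\ref{lem_dist}, $|a,b|=\frac\pi2$ for all $a\in A$ and $b\in B$.
Thus the segments $ab$ cover $Z$. They are normal, hence linear. For $\xi\in ab$ and $\xi'\in a'b'$ with $\theta=|a,\xi|$ and $\theta'=|a',\xi'|$,
linearity in each variable gives
\[\cos|\xi,\xi'|=\cos\theta\cos\theta'\cos|a,a'|+\sin\theta\sin\theta'\cos|b,b'|.\]
So $Z$ is the spherical join of $A$ and $B$, and Theorem~\ref{thm_join} applies.
\end{proof}

\section{Normal spaces}\label{sec_normal}

We keep the sphere $S\subset V$. For $a\in S$ and a unit vector $v\perp a$ we write $\ga_{a,v}(t)=\cos t\cdot a+\sin t\cdot v$. We call $v$ {\em normal at $a$}
if an initial segment of $\ga_{a,v}$ is normal to the leaf $L(a)$. Let $N_a\subset a^\perp$ be the cone over the normal unit vectors.

\begin{prop}\label{prop_normal}
For every leaf $A$ there is $r\in(0,\frac\pi2)$ with the following property. For each $a\in A\cap S$, the cone $N_a$ is a non-zero linear subspace, and
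$\ga_{a,v}|_{[0,r]}$ is normal to $A$ for all unit vectors $v\in N_a$.
\end{prop}

\begin{proof}
Put $f=|\cdot,A|$. By equidistance,
\begin{equation}\label{eq_reach}
\text{each $a\in A\cap S$ is joined to each leaf by a normal segment in $S$.}
\end{equation}
In particular $N_a\neq0$. For $0<t<\frac\pi2$, the segment $\ga_{a,v}|_{[0,t]}$ is normal to $A$ if and only if $\tan t\cdot v$ lies in the closed convex set
\[K_a=\{u\in a^\perp:\ \<u,a'\>\leq\tfrac12\|a-a'\|^2\text{ for all }a'\in A\cap S\}.\]
So $N_a$ is a convex cone.

\medskip
\noindent{\em Step 1: The uniform length $r$.}
Fix $a_0\in A\cap S$ and a finite $\frac\pi4$-dense subset of the normal unit vectors at $a_0$. Choose $s\in(0,\frac\pi2)$ such that the segments of length $s$ in these directions are
normal. Let $g$ be the distance to the closed symmetric set $B=\{f=s\}$. By the cosine law, $g\leq s-\frac12f$ on all sufficiently short normal segments
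from $a_0$ in $S$. Since $f$ and $g$ are constant on leaves, \eqref{eq_reach} shows that this inequality holds wherever $f$ is small.

Let $a\in A\cap S$, so that $g(a)=s$. Let $U$ be the compact set of unit vectors $u\perp a$ with $\ga_{a,u}(s)\in B$. Then $\tan s\cdot U\subset K_a$.
For a unit vector $w\perp a$, the first variation formula for $g$ on $S$ turns our inequality into
\begin{equation}\label{eq_slope}
f(\ga_{a,w}(t))\leq2t\max_{u\in U}\<u,w\>+o(t),\qquad t\to0^+.
\end{equation}
If $v$ is normal at $a$, then $A$ avoids an open ball touching $a$ from the direction $v$, so $f(\ga_{a,w}(t))\geq t\<v,w\>-o(t)$. As $w$ is arbitrary, $\frac12v$ lies in the convex hull of $U$.
Hence $\frac12\tan s\cdot v\in K_a$, and we can take $\tan r=\frac12\tan s$. It follows that $N_a$ is closed.

\medskip
It remains to show that $-v\in N_a$ for every unit vector $v\in N_a$. Let $M$ be the leaf of $\ga_{a,v}(\frac r2)$.

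\medskip
\noindent{\em Step 2: There is a unit vector $u$ with $\pm u\in N_a$ and $\ga_{a,u}(\frac r2)\in M$.}
Let $P\subset a^\perp$ be the polar cone of $N_a$. If $P=0$, then $N_a=a^\perp$ and we take $u=v$. Otherwise choose a unit vector $w$ in the relative interior of $P$.
By \eqref{eq_slope}, $f(\ga_{a,w}(t))=o(t)$. So there are points $a_k\in A\cap S$ which converge to $a$ from the direction $w$. By \eqref{eq_reach}, there are normal unit vectors
$u_k$ at $a_k$ with $\ga_{a_k,u_k}(\frac r2)\in M$. A subsequence converges to some $u\in N_a$ with $\ga_{a,u}(\frac r2)\in M$. From $\tan r\cdot u_k\in K_{a_k}$ we get
\[\tan r\cdot\<u_k,a-a_k\>\leq\tfrac12\|a-a_k\|^2,\]
hence $\<u,w\>\geq0$. But $\<u,\cdot\>\leq0$ on $P$, so $\<u,\cdot\>$ vanishes on $P$. Thus $-u$ lies in the polar cone of $P$, which is $N_a$.

\medskip
\noindent{\em Step 3: $-v\in N_a$.}
Let $\mathcal C$ be the set of circles $c$ in $Z$ with $f(c(t))=|t|$ for $|t|\leq r$. We claim that $M'=\{c(\frac r2):c\in\mathcal C\}$ is closed and symmetric.
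For $c\in\mathcal C$, the segment $c|_{[0,r]}$ is normal, hence taut. By Lemma~\ref{lem_circle}(3), $\mathcal C$ contains every circle which agrees with $c$ on $[0,r]$.
It also contains $c(\cdot+\pi)$. By Lemma~\ref{lem_circle}(2), $M'$ is therefore symmetric. Moreover, given $o\in X$, every point of $M'$ comes from a circle in $\mathcal C$ on which
$\log_o$ is isometric. By (F1) and the continuity of $f$, these circles form a compact set under pointwise convergence in the cone topology. So $M'$ is closed.

By Step~2, $M'$ meets the leaf $M$, and therefore contains it. Writing $\ga=\ga_{a,v}$, we find $c\in\mathcal C$ with $c(\frac r2)=\ga(\frac r2)$. Since $c(0)\in A$, we have
$|c(0),\ga(t)|=t$ for $t\in[\frac r2,r]$. By linearity of $\ga|_{[0,r]}$, this also holds for $t=0$. So $c(0)=a$, and $c=\ga$ on $[0,\frac r2]$. Lemma~\ref{lem_circle}(3) gives
$f(\ga(-r))=f(c(-r))=r$, as required.
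\end{proof}

\section{Vertices and splittings}\label{sec_vert}

\subsection{The leaf through a vertex}

\begin{dfn}
A point $\zeta\in S$ is a {\em vertex} if it is not an interior point of any linear segment in $S$ whose direction at $\zeta$ lies in $N_\zeta$.
\end{dfn}

\begin{prop}\label{prop_vertex}
Let $\zeta$ be a vertex and $\si=S\cap N_\zeta^\perp$. Then $\si\subset L(\zeta)$, and every $a\in\si$ is a vertex with $N_a\subset N_\zeta$.
\end{prop}

\begin{proof}
Put $A=L(\zeta)$, $f=|\cdot,A|$ and $N=N_\zeta$, and let $r$ be as in Proposition~\ref{prop_normal}.

\medskip
\noindent{\em Claim: A linear segment in $S$ with an interior point $y\in\si$ is contained in $\si$.}

Otherwise, the $N$-component of its direction $w$ at $y$ is a positive multiple of a unit vector $v\in N$. Put $\ga=\ga_{\zeta,v}$. The segment $\ga|_{[-r,r]}$ is not linear, because $\zeta$ is a vertex.
So $\log_x$ fails to be isometric on it for some $x\in X$. But $\ga|_{[-r,0]}$ is normal, so it extends to a circle $c$ on which $\log_x$ is isometric. Then $q=c(r)$ differs from $\ga(r)$.
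By Lemma~\ref{lem_circle}(3), $\ga(r)\in E_q$. Hence $E_q$ has at least two points.

Every $e\in E_q$ lies in the leaf of $\ga(r)$, so $f(e)=r$. On the other hand, $|e,\zeta|\leq|q,\zeta|=r$ by Lemma~\ref{lem_phi}. Thus $\zeta e$ is normal to $A$. In other words,
\[E_q=\{\cos r\cdot\zeta+\sin r\cdot u:\ u\in E'\},\]
where $E'$ is a set of unit vectors in $N$ which contains $v$ and at least one other vector. Since $y\perp N$,
\[\varphi_q(y+sw)=\cos r\,\<\zeta,y+sw\>+\sin r\,\min_{u\in E'}s\<u,w\>.\]
As $\<\cdot,w\>$ is not constant on $E'$, this function of $s$ has a corner at $0$. This contradicts linearity and proves the claim.

\medskip
Suppose $\si\not\subset A$. Then $\dim\si\geq1$, since $\pm\zeta\in A$. Let $\rho=|\zeta,\si\setminus A|$, so that the closed $\rho$-ball $D$ around $\zeta$ in $\si$ lies in $A$. Choose points $y_k\in\si\setminus A$
converging to a point $a\in D$. For large $k$, the point $y_k$ is interior to a normal segment of length $r$ in $S$ which starts in $A$. By the claim, this segment lies in $\si$. In the limit we obtain a normal
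unit vector $v$ at $a$ which is tangent to $\si$. If $\rho=0$, this contradicts $\si\perp N$. If $\rho>0$, then $f=o(t)$ along $\ga_{a,v}$ or along $\ga_{a,-v}$, because $D\subset A$. This is impossible,
as both $v$ and $-v$ are normal.

So $\si\subset A$. For $a\in\si$ it follows that $N_a\perp\si$, that is, $N_a\subset N$. By the claim, $a$ is a vertex.
\end{proof}

\subsection{Splitting via concavity}

\begin{prop}\label{prop_split}
If $N_\zeta\neq\zeta^\perp$ for some vertex $\zeta\in S$, then $X$ splits.
\end{prop}

\begin{proof}
Choose a vertex $\zeta$ for which $N=N_\zeta$ has minimal dimension. Put $\si=S\cap N^\perp$ and $\si^\perp=S\cap N$. Then $\dim\si\geq1$ and $\si^\perp\neq\emptyset$. By Proposition~\ref{prop_vertex}, $\si$ lies in a leaf $A$, and
$N_a=N$ for all $a\in\si$. Let $r$ be as in Proposition~\ref{prop_normal}.

\medskip
\noindent{\em Step 1: Every segment $a\eta$ with $a\in\si$ and $\eta\in\si^\perp$ is taut.}
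Given $x\in X$, extend the normal segment $\ga_{a,\eta}|_{[0,r]}$ to a circle $c$ on which $\log_x$ is isometric. It suffices to show that $q=c(\frac\pi2)$ equals $\eta$. Write $\varphi=\varphi_q$.

For $z\in N^\perp\setminus\{0\}$, the segment of length $r$ from $z/\|z\|$ towards $\eta$ is normal, hence linear. So there is a slope $\beta(z)$ with
\[\varphi(z+s\eta)=\varphi(z)+s\beta(z)\qquad\text{for }0\leq s\leq\|z\|\tan r.\]
We claim that $\beta$ is constant. Consider a straight segment from $z$ to $z'$ in $N^\perp\setminus\{0\}$, and let $b>0$ be the minimum of $\|\cdot\|\tan r$ on it. Put $z_i=z+\frac im(z'-z)$. The point
$z_i+\frac b2\eta$ is the midpoint of $z_{i-1}$ and $z_{i+1}+b\eta$. So concavity gives
\[b\,\big(\beta(z_{i+1})-\beta(z_i)\big)\leq2\varphi(z_i)-\varphi(z_{i-1})-\varphi(z_{i+1}),\qquad0\leq i<m.\]
Both sides telescope when we sum over $i$. Since $\varphi$ is $1$-Lipschitz, we get $b(\beta(z')-\beta(z))\leq\frac2m\|z'-z\|$. Letting $m\to\infty$ and exchanging $z$ and $z'$ yields $\beta(z)=\beta(z')$. As $\dim N^\perp\geq2$,
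the claim follows.

Fix $s\in(0,\tan r)$. From $|q,c(t)|=\frac\pi2-t$ for $t\in[0,r]$ we get $\varphi(a+s\eta)=s$ and $\beta(a)=1$. Hence $\beta(-a)=1$. Choose $e\in E_q$ such that the linear function $\<e,\cdot\>\geq\varphi$ agrees with $\varphi$ at $-a+s\eta$.
Then $\<e,\eta\>=\beta(-a)=1$. So $e=\eta$ and $\varphi(-a+s\eta)=s$. By concavity $\varphi(s\eta)\geq s$, which means $q=\eta$.

\medskip
\noindent{\em Step 2: The set $A'=\{q\in Z:\ |q,\eta|=\frac\pi2\text{ for all }\eta\in\si^\perp\}$ is closed and symmetric.}
Since $|q,\eta|+|q,-\eta|\geq\pi$, the same set is defined by the inequalities $|q,\eta|\leq\frac\pi2$. So it is closed by (F1).

Let $q\in A'$, let $\hat q$ be an antipode of $q$, and let $\eta\in\si^\perp$. Prolong $q\eta$ inside $S$ to an antipode $a$ of $q$. Then $|a,\si^\perp|\geq\frac\pi2$, so $a\in\si$. The geodesics from $q$ to $a$ through $\eta$ and through $-\eta$ form a circle $c$, with
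$c(0)=q$, $c(\frac\pi2)=\eta$, $c(\pi)=a$ and $c(\frac{3\pi}2)=-\eta$. The segment $c|_{[\pi,\pi+r]}$ is normal to $A$. So is the opposite segment $c|_{[0,r]}$, by Lemma~\ref{lem_dist}. The latter therefore extends to a geodesic
from $q$ to $\hat q$. Let $y$ be the midpoint of this geodesic.

By Lemma~\ref{lem_circle}(3), $y$ is an antipode of $-\eta$. The segment from $-\eta$ to $a$ is linear by Step~1, so $|y,a|=\frac\pi2$ by Lemma~\ref{lem_circle}(1). Hence $y$ lies on the unique geodesic from $c(r)$ to $a$, and $y=\eta$.
Thus $|\hat q,\eta|=\frac\pi2$, which shows $\hat q\in A'$.

\medskip
Since $A'\cap S=\si$, the proposition follows from Lemma~\ref{lem_split}.
\end{proof}

\section{Proof of the main result}\label{sec_main}

\begin{prop}\label{prop_cells}
Suppose that $X$ does not split. Let $S\subset Z$ be a round $n$-sphere and $p\in S$. Then there is $\eps>0$ such that all segments in $S$ which start at $p$ and have length less than $\eps$ are linear.
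\end{prop}

\begin{proof}
We first show that $S$ has only finitely many vertices. Let $A$ be a leaf, and let $r$ be as in Proposition~\ref{prop_normal}. A point $y\in S$ with $0<|y,A|<r$ is interior to a normal segment, so it is not a vertex.
A vertex $\zeta\in A$ satisfies $N_\zeta=\zeta^\perp$ by Proposition~\ref{prop_split}, so it has distance at least $r$ from all other points of $A\cap S$. Hence the vertices accumulate nowhere in $S$.

For $y\in S$, let $C_y$ be the set of all $z\in V$ such that
\[\<e,y\>=\varphi_q(y)\ \Longrightarrow\ \<e,z\>=\varphi_q(z)\qquad\text{for all }q\in Z\text{ and }e\in E_q.\]
This is a closed convex cone which contains $y$, and all $\varphi_q$ are linear on it. Since $\<e,\cdot\>-\varphi_q\geq0$, a linear segment in $S$ with an interior point in $C_y$ lies entirely in $C_y$. So the extreme rays of $C_y$ pass through vertices.

The cone $C_y$ contains no line. For otherwise there is $\zeta\in S$ with $\varphi_q(-\zeta)=-\varphi_q(\zeta)$ for all $q$. Then $\zeta$ and $-\zeta$ have no antipodes except each other. So $\{\zeta,-\zeta\}$ is symmetric, and $X$ splits by
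Lemma~\ref{lem_split}.

Therefore each $C_y$ is the convex hull of its extreme rays, and there are only finitely many such cones. They are closed and cover $S$. So every point of $S$ close to $p$ lies in a common cone with $p$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_A} and~\ref{thm_B}]
Suppose that $X$ does not split. Let $S$ be a round $n$-sphere, $p\in S$, and $\hat p\in Z$ an antipode of $p$. By Proposition~\ref{prop_cells} and Lemma~\ref{lem_circle}(1), each direction of $S$ at $p$ is the initial
direction of a geodesic to $\hat p$. By Lemma~\ref{lem_lune}, these geodesics sweep out a round $n$-sphere through $p$ and $\hat p$. Every point has an antipode in $S$, so every point lies in a round $n$-sphere. Repeating the construction with these spheres, we see that every pair of antipodes lies in a round $n$-sphere. In particular $Z=\tits X$, and $Z$ is geodesically complete by Lemma~\ref{lem_top}.

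Next we show that the antipodes of a point $p\in Z$ form a discrete set. Given one of them, choose a round $n$-sphere $S$ containing it and $p$, so that it becomes $-p$. Take $\eps$ from Proposition~\ref{prop_cells}, and let $q$ be an antipode of $p$ with $|q,-p|<\eps$.
For $e\in E_q$, Lemma~\ref{lem_phi} gives
\[|p,-e|=|e,-p|\leq|q,-p|<\eps.\]
So the segment from $p$ to $-e$ is linear. Both its endpoints are antipodes of $q$, and Lemma~\ref{lem_circle}(1) forces $-e=p$. Hence $E_q=\{-p\}$ and $q=-p$.

By Theorem~\ref{thm_building}, $\tits X$ is a spherical building. It has dimension $n\geq1$, and by Theorem~\ref{thm_join} it is not a join. Theorem~\ref{thm_leeb} shows that $X$ is a Riemannian symmetric space or a Euclidean building.
\end{proof}

\end{document}
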